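\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dV}{\,\mathrm{dV}}

\begin{document}
\title[XCF in positive curvature]{Cross curvature flow on a\\ positively curved three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross curvature flow of a positively curved metric on a closed $3$-manifold is
an intrinsic version of Gauss curvature flow. We show that it is governed by one
scalar, the determinant of the Einstein tensor. The flow continues as long as
this determinant is bounded above, and it shrinks to a round point if and only
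if the ratio of the largest to the smallest value of the determinant stays
bounded. No symmetry or pinching is assumed. It follows that all compact
positively curved solitons and breathers have constant curvature.
\end{abstract}
\maketitle

\section{Introduction}

In this note, we study how cross curvature flow (\textsc{xcf}) ends on a closed
$3$-manifold of positive sectional curvature. We determine what must blow up at
the singular time, we characterize the solutions that become round, and we
classify the self-similar solutions.

The flow was introduced by Chow and Hamilton \cite{CH}. In positive curvature
it is defined as follows. Let $P^{ij}=\frac12Rg^{ij}-R^{ij}$ be the Einstein
tensor, with the sign that makes $P(\nu,\nu)$ the sectional curvature of the
plane $\nu^\perp$. Let $D=\det P$ be the product of its eigenvalues, and let
$X=DP^{-1}$ be the cross curvature tensor. Then \textsc{xcf} is the system
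\begin{equation}\label{xcf}
\frac{\partial}{\partial t}g=-2X .
\end{equation}
Buckland \cite{Buck} proved short-time existence. Chow and Hamilton conjectured
that the corresponding flow in negative curvature converges to a hyperbolic
metric. The analogous expectation for \eqref{xcf} is that every solution
shrinks to a round point.

This is known in two cases. Cao, Ni, and Saloff-Coste \cite{CNS} treated
locally homogeneous metrics. For the metric of a convex hypersurface of $\R^4$,
the flow is Gauss curvature flow, and convergence is Firey's conjecture
\cite{Firey} in that dimension. It follows from work of Guan--Ni \cite{GN},
Choi--Daskalopoulos \cite{CD}, and Brendle--Choi--Daskalopoulos \cite{BCD}. In
negative curvature, the parallel link with hypersurfaces of Minkowski space was
used by Andrews, Chen, Fang, and McCoy \cite{ACFM}; see also the survey
\cite{BIS}. The hypersurface arguments depend on the Codazzi equation and on the
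support function. Neither is available for a general metric, where the
curvature obeys a strongly coupled system instead of a scalar equation.

Two basic questions about \eqref{xcf} have, to our knowledge, remained open.
The first is the extension problem. The function $D$ plays the part that scalar
curvature plays in Ricci flow: it is the natural supersolution, and its minimum
increases. Must it blow up at the singular time? A bound for $D$ at a point
bounds neither the curvature nor the ellipticity of the system there. (Compare
the extension theorem of Fine and Yao \cite{FY} for hypersymplectic flow.) The
second question is whether there are compact solitons or breathers other than
the space forms.

Here we answer both questions. We (1) prove that the least eigenvalue of $X$ is
nondecreasing, (2) deduce that $D$ is unbounded on every maximal solution,
(3) show that a solution shrinks to a round point exactly when
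$\max D/\min D$ stays bounded, and (4) conclude that solitons and breathers have
constant curvature. We do not prove that $\max D/\min D$ is always bounded. Thus
the convergence problem itself is reduced to a scalar estimate, but it is not
solved.

In \S\ref{Gauss}, we recall what is needed about Gauss curvature flow. We explain
the method in \S\ref{Method} and derive the evolution equations in
\S\ref{Setup}. The results are stated in \S\ref{Summary} and proved in
\S\ref{Proofs}.

\section{Integrable metrics and Gauss curvature flow\label{Gauss}}

Throughout, $M$ is a closed connected $3$-manifold. A \emph{solution} is a smooth
family of metrics of positive sectional curvature on $M$ that satisfies
\eqref{xcf}. It is \emph{maximal} if it cannot be extended to later times.

Put $K=\sqrt D$ and $A=KP^{-1}$. The products of pairs of eigenvalues of $A$ are
the eigenvalues of $P$. So $A$ is the unique positive tensor that satisfies the
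Gauss equation of a hypersurface in $\R^4$. Moreover, $\det A=K$ and $X=KA$.

\begin{definition}
The metric $g$ is \emph{integrable} if the tensor
$Z_{kij}=\nabla_kA_{ij}-\nabla_iA_{kj}$ vanishes.
\end{definition}

\begin{example}
A closed hypersurface of $\R^4$ with positive definite second fundamental form
is integrable. Its second fundamental form is $A$, and its Gauss curvature is
$K$. Moving it with velocity $-K\nu$, where $\nu$ is the outer normal, changes
the metric at the rate $-2KA=-2X$. In particular, a round solution that
disappears at time $T$ has curvature $(4(T-t))^{-1/2}$.
\end{example}

There is a converse, whose Lorentzian counterpart is discussed in
\cite{ACFM,BIS}.

\begin{lemma}\label{embed}
Suppose that $M$ is simply connected and that $g(t)$ is a solution consisting of
integrable metrics. Then there is a smooth family of isometric embeddings
$F_t\colon(M,g(t))\to\R^4$ onto convex hypersurfaces, with second fundamental
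form $A$, such that $\partial_tF=-K\nu$.
\end{lemma}

\begin{proof}
Bonnet's theorem gives isometric immersions $F_t$ with second fundamental form
$A$, depending smoothly on $t$. By Hadamard's theorem they are embeddings onto
convex hypersurfaces. The field $W=\partial_tF+K\nu$ changes the induced metric
at the rate $-2X+2KA=0$. Since the metric determines $A$ through the Gauss
equation, $W$ does not change $A$ to first order either.

The variation of the frame $(\partial_1F,\partial_2F,\partial_3F,\nu)$ under $W$
is therefore given by a map $\omega\colon M\to\mathfrak{so}(4)$. The coefficients
of the Gauss--Weingarten equations are unchanged to first order, so varying these
equations gives $d\omega=0$. Hence $W=\omega F+b$, with $\omega$ and $b$
depending only on $t$. Composing $F_t$ with a suitable path of rigid motions
makes $W=0$.
\end{proof}

We write $u=\langle F,\nu\rangle$ for the support function. We will use the
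following classification.

\begin{theorem}[Brendle--Choi--Daskalopoulos \cite{BCD}]\label{BCD}
A smooth closed hypersurface of $\R^4$ with positive definite second fundamental
form and $K=u$ is the unit sphere centered at the origin.
\end{theorem}

\section{Description of the method\label{Method}}

The evolution equation of $P$ contains a term quadratic in $\nabla P$ that has
no sign. The first step is to divide $P$ by its determinant. For the tensor
$Y=P/D=X^{-1}$, the gradient terms combine into minus a sum of squares. This
gives a lower bound for $X$, which is an intrinsic substitute for the
Pogorelov-type bounds on the principal radii of a hypersurface. An upper bound
for $D$ then makes the flow uniformly parabolic.

Uniform parabolicity does not by itself give regularity for a system. So the
second step is a Liouville theorem for the model that appears when one blows up
$\nabla P$. The function $\tr Y$ is a convex function of $P$ and a strict
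subsolution, while the troublesome quadratic term is a divergence. These two
facts allow us to adapt the use of Moser's inequality in the theory of harmonic
maps \cite{GH}, and the excess decay method for parabolic systems \cite{GS}.

The third step concerns the final shape. If $\max D/\min D$ is bounded, then
comparison geometry and the evolution of the total scalar curvature determine
the rate of blow-up. The first two steps then give smooth rescaled limits. The
monotonicity of $\int K\dV$, found by Chow and Hamilton in negative curvature,
forces these limits to be integrable. Firey's entropy and Theorem~\ref{BCD} show
that they are round.

\section{Basic equations\label{Setup}}

Let $\lambda_1\ge\lambda_2\ge\lambda_3>0$ be the eigenvalues of $P$. Those of $X$
are $X_i=D/\lambda_i$, so $X_1\le X_2\le X_3$ and $X_1X_2X_3=D^2$. The least Ricci
eigenvalue is $\lambda_2+\lambda_3$. We set
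\[
H=\tr X,\qquad \Box=P^{kl}\nabla_k\nabla_l,\qquad L=\partial_t-\Box .
\]
The Bianchi identity says that $\nabla_iP^{ij}=0$, so $\Box$ is in divergence form.
The volume form evolves by $\partial_t\mathrm{dV}=-H\dV$.

\begin{lemma}[Chow--Hamilton \cite{CH}]
Under \eqref{xcf}, one has
\begin{equation}\label{evP}
\partial_tP^{ij}=\nabla_k\nabla_l(P^{kl}P^{ij}-P^{ik}P^{jl})+Dg^{ij}+HP^{ij}.
\end{equation}
\end{lemma}

\begin{remark}
The formula in \cite{CH} is written for negative curvature. It computes the
variation of the tensor $-P$ in the direction $2X$, and it is a polynomial
identity in the derivatives of $g$. It therefore holds for every metric.
Reversing the direction gives \eqref{evP}.
\end{remark}

We now expand \eqref{evP}. In an orthonormal eigenframe of $P$, the Ricci
identity shows that $P^{jl}\nabla_k\nabla_lP^{ik}$ is diagonal. With $i,a,b$
distinct, its $i$-th entry is
\[
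\lambda_i\bigl[\lambda_a(\lambda_i-\lambda_b)+\lambda_b(\lambda_i-\lambda_a)\bigr]
=\lambda_iH-3D .
\]
Hence
\begin{equation}\label{evP2}
LP^{ij}=-\nabla_kP^{jl}\,\nabla_lP^{ik}+4Dg^{ij}.
\end{equation}

For computations at a point, it is best to use a basis in which
$P^{ij}=\delta^{ij}$. We call such a basis \emph{adapted}; it need not be
orthonormal for $g$. In an adapted basis, write
\[
\Theta_{kij}=\nabla_kP^{ij},\qquad
\Omega_{kij}=\Theta_{kij}-\Theta_{ikj},\qquad
\tau_k=\nabla_k\log D=\sum_i\Theta_{kii},
\]
and let $|\cdot|_P^2$ denote the sum of the squares of the components. Since
$D=\det(P^{ij})\det(g_{ij})$, equation \eqref{evP2} gives
\begin{equation}\label{evD}
L\log D=|\Theta|_P^2-\sum_{k,l,i}\Theta_{kli}\Theta_{lki}+4H-2H
=\tfrac12|\Omega|_P^2+2H .
\end{equation}

We will need two integrals,
\[
I=\int_MK\dV\qquad\text{and}\qquad S=\int_M\tr P\dV=\frac12\int_MR\dV .
\]
Note that $I$ is scale invariant.

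\begin{lemma}\label{integrals}
Under \eqref{xcf}, one has
\[
\frac{dI}{dt}=\frac14\int_M\frac{|Z|_P^2}{K}\dV
\qquad\text{and}\qquad
\frac{dS}{dt}=-3\int_MD\dV .
\]
\end{lemma}

\begin{proof}
In an adapted basis, $\nabla_kA_{ij}=K(\frac12\tau_k\delta_{ij}-\Theta_{kij})$. Thus
\[
Z_{kij}=K\bigl(\tfrac12(\tau_k\delta_{ij}-\tau_i\delta_{kj})-\Omega_{kij}\bigr).
\]
The Bianchi identity gives $\sum_i\Omega_{kii}=\tau_k$, so
$|Z|_P^2=K^2(|\Omega|_P^2-|\tau|_P^2)$. By \eqref{evD},
\[
LK=K\bigl(\tfrac12L\log D-\tfrac14|\tau|_P^2\bigr)=\frac{|Z|_P^2}{4K}+HK .
\]
Integrating gives the first formula. For the second, \eqref{evP} gives
\[
\frac{dS}{dt}=\int_M\bigl(3D+H\tr P-2X_{ij}P^{ij}-H\tr P\bigr)\dV,
\]
and $X_{ij}P^{ij}=3D$.
\end{proof}

\section{Summary of results\label{Summary}}

We now state our results, leaving all proofs to \S\ref{Proofs}.

\subsection{Curvature estimates}

Let $g(t)$, $0\le t<T$, be a solution. Define
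\[
\mu(t)=\min_MX_1(\cdot,t)\qquad\text{and}\qquad d(t)=\min_MD(\cdot,t).
\]
These functions are locally Lipschitz, and differential inequalities for them are
understood to hold almost everywhere.

\begin{theorem}\label{curv}~
\begin{enumerate}
\item One has $\mu'\ge4\mu^2$ and $(\sqrt\mu)'\ge2d$. In particular, $\mu$ is
nondecreasing and $T\le1/(4\mu(0))$.
\item The function $d$ is nondecreasing, and $d(t)\le(4(T-t))^{-3/2}$.
\item At every point, $\mu^2/D\le\lambda_3\le\lambda_1\le D/\mu$.
\end{enumerate}
\end{theorem}

\subsection{Regularity and the singular time}

Two-sided bounds for the curvature control all of its derivatives.

\begin{theorem}\label{deriv}
For each $\Lambda\ge1$ and $m\ge1$, there is a constant $C=C(\Lambda,m)$ with the
following property. If a solution on $M\times[0,t_1]$, $t_1\le1$, satisfies
$\Lambda^{-1}\le\lambda_3\le\lambda_1\le\Lambda$, then
$|\nabla^mP|\le Ct^{-m/2}$ for $0<t\le t_1$.
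\end{theorem}

Together, Theorems~\ref{curv} and~\ref{deriv} solve the extension problem.

\begin{theorem}\label{extend}
If $g(t)$, $0\le t<T$, is a maximal solution, then
$\sup_{M\times[0,T)}D=\infty$.
\end{theorem}

\subsection{Convergence to round}

We say that a maximal solution \emph{shrinks to a round point} if the rescaled
metrics $\widehat g(t)=(4(T-t))^{-1/2}g(t)$ behave as follows. For each sequence
$t_\alpha\nearrow T$, a subsequence of $\widehat g(t_\alpha)$ converges smoothly,
after pullback by diffeomorphisms, to a metric of constant curvature $1$ on $M$.
In that case the sectional curvatures of $\widehat g(t)$ tend uniformly to $1$,
and the diameter of $g(t)$ tends to $0$.

\begin{theorem}\label{round}
A maximal solution shrinks to a round point if and only if
\begin{equation}\label{ratio}
\sup_{0\le t<T}\frac{\max_MD(\cdot,t)}{\min_MD(\cdot,t)}<\infty .
\end{equation}
\end{theorem}

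Condition \eqref{ratio} holds trivially for locally homogeneous solutions, however
badly pinched. It also holds for self-similar ones. A solution is a
\emph{breather} if $g(t_2)=c\,\varphi^*g(t_1)$ for some $t_1<t_2$, some $c>0$, and
some diffeomorphism $\varphi$. A metric is a \emph{soliton} if
$X=\sigma g+\frac12\mathcal L_Wg$ for a constant $\sigma$ and a vector field $W$.

\begin{corollary}\label{breather}
On a closed $3$-manifold, every positively curved soliton has constant curvature,
and every positively curved breather has constant curvature for
$t_1\le t\le t_2$.
\end{corollary}

\section{Collected proofs\label{Proofs}}

The letters $c$ and $C$ denote positive constants that may change from line to
line.

\subsection{Proofs of curvature estimates}

The following identity is the basis of the paper. Recall that $Y^{ij}=P^{ij}/D$ is
the inverse of $X_{ij}$.

\begin{lemma}\label{key}
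Let $\xi$ be a time-independent $1$-form with $\xi\ne0$, $\nabla\xi=0$, and
$\Box\xi=0$ at $(x,t)$. Put $y=Y(\xi,\xi)$. Choose an adapted basis at $(x,t)$ in
which $\xi$ is a multiple of the first dual vector. Then at $(x,t)$,
\begin{equation}\label{evY}
L\log y=-\sum_k\sum_{l\ne1}\Theta_{k1l}^2
-\frac12\sum_{k,l}\sum_{j\ne1}\Omega_{klj}^2+\frac{4|\xi|^2}{y}-2H .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=P(\xi,\xi)=Dy$. By \eqref{evP2},
\[
L\log w=\frac{Lw}{w}+\frac{|\nabla w|_P^2}{w^2}
=-\sum_{k,l}\Theta_{k1l}\Theta_{l1k}+\sum_k\Theta_{k11}^2+\frac{4|\xi|^2}{y}.
\]
Since $\Theta$ is symmetric in its last two indices,
\[
\sum_{k,l}\Theta_{k1l}\Theta_{l1k}+\frac12\sum_{k,l}\Omega_{kl1}^2
=\sum_{k,l}\Theta_{k1l}^2 .
\]
Subtracting \eqref{evD} now gives \eqref{evY}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curv}]
The maximum of $\log\bigl(Y(\xi,\xi)/|\xi|^2\bigr)$ over all nonzero covectors is
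$-\log\mu(t)$. Fix a time at which $\mu$ is differentiable, and let the maximum be
attained at $\xi\in T_x^*M$. Extend $\xi$ by parallel transport along the
$g(t)$-geodesics from $x$, and keep it fixed in time. Then Lemma~\ref{key}
applies, and $\Box\log y\le0$ at $x$.

The covector $\xi$ is an eigenvector for the eigenvalue $X_1=\mu$. So at $(x,t)$
one has $|\xi|^2/y=X_1$ and $\partial_t\log|\xi|^2=2X_1$. Therefore
\[
-(\log\mu)'=\partial_t\log\frac{y}{|\xi|^2}\le4X_1-2H-2X_1=-2(X_2+X_3).
\]
Now $X_2+X_3\ge2\mu$, and also
$X_2+X_3\ge2\sqrt{X_2X_3}=2D/\sqrt\mu\ge2d/\sqrt\mu$. This proves the two
inequalities in Part~(1). Integrating $(1/\mu)'\le-4$ bounds $T$.

Since $H\ge3D^{2/3}$, the maximum principle and \eqref{evD} give $d'\ge6d^{5/3}$.
Thus $(d^{-2/3})'\le-4$, and integrating from $t$ to $T$ proves Part~(2). Part~(3)
follows from $\lambda_1=D/X_1$ and $\lambda_3=X_1/\lambda_2\ge X_1/\lambda_1$.
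\end{proof}

\begin{remark}
In negative curvature the terms of order zero have the opposite sign, and this
argument gives no lower bound for $X$.
\end{remark}

\subsection{Analysis of the flat model}

At small scales, the metric becomes Euclidean and \eqref{evP2} loses its last
term. This leaves the following system for a symmetric matrix field on $\R^3$:
\begin{equation}\label{flat}
\partial_tP^{ij}=\partial_k\bigl(P^{kl}\partial_lP^{ij}-P^{jl}\partial_lP^{ik}\bigr),
\qquad\partial_iP^{ij}=0 .
\end{equation}
In this subsection we put $L=\partial_t-\partial_kP^{kl}\partial_l$, $D=\det P$,
and $Y=P/D$. We let $\mathcal K$ be the convex set of symmetric matrices with
eigenvalues in $[\Lambda^{-1},\Lambda]$. Constants depend only on $\Lambda$.

\begin{theorem}\label{liouville}
Every smooth solution $P\colon\R^3\times(-\infty,0]\to\mathcal K$ of \eqref{flat}
is constant.
\end{theorem}

Let $Q_r=B_r\times(-r^2,0]$, and let $P_r$ be the average of $P$ over $Q_r$. Define
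the \emph{excess}
\[
e(r)=\av_{Q_r}|P-P_r|^2 .
\]
The proof uses three lemmas about solutions as in the theorem.

The computation of Lemma~\ref{key} applies to \eqref{flat} and to any constant
covector $\xi$. It gives \eqref{evY} without the last two terms. In an adapted
basis, one has $\partial_k\log y=\Theta_{k11}-\tau_k$ and
$D\,\partial_kY^{1l}=\Theta_{k1l}-\tau_k\delta_{1l}$. Hence
\begin{equation}\label{sub}
Ly=y\bigl(L\log y-|\partial\log y|_P^2\bigr)\le-D\,|\partial(Y\xi)|_P^2 .
\end{equation}

\begin{lemma}\label{large}
One has $e(r)\to0$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Fix $\xi$, and put $v=\sup y-y$. By \eqref{sub}, $v$ is a bounded nonnegative
supersolution of a uniformly parabolic equation in divergence form, and
$\inf v=0$. For $0<\delta<1$, the weak Harnack inequality \cite{Moser,Tru} states
that
\[
\av_{B_r\times(-r^2,-\delta r^2)}v\le C(\Lambda,\delta)
\inf_{B_r\times(-\delta r^2/2,\,0]}v .
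\]
The right side tends to $0$ as $r\to\infty$. The rest of $Q_r$ contributes at most
$\delta\sup v$ to the average over $Q_r$. Since $\delta$ is arbitrary,
$\av_{Q_r}v\to0$.

Apply this to the covectors $dx^a$ and $dx^a+dx^b$. It follows that
$\av_{Q_r}|Y-Y_\infty|\to0$ for some constant matrix $Y_\infty$. But
$P=Y/\sqrt{\det Y}$ is a bounded Lipschitz function of $Y$ on the range in
question, so $e(r)\to0$.
\end{proof}

\begin{lemma}\label{cacc}
For every constant $P_0\in\mathcal K$, one has
\[
\iint_{Q_{r/2}}|\partial P|^2\le\frac{C}{r^2}\iint_{Q_r}|P-P_0|^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(P)=\tr Y=\sum_{i<j}(\lambda_i\lambda_j)^{-1}$. Summing \eqref{sub} over
$\xi=dx^a$ gives
\[
L\Phi\le-c|\partial Y|^2\le-c|\partial P|^2 .
\]
As a function of the eigenvalues, $\Phi$ has positive definite Hessian. So for
small $c$, the symmetric function $\Phi-c\sum\lambda_i^2$ is convex on
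$[\Lambda^{-1},\Lambda]^3$. A convex symmetric function of the eigenvalues is a
convex function of the matrix \cite{Davis}. Hence $\Phi$ is uniformly convex on
$\mathcal K$.

Put $p=P-P_0$ and $G=\Phi(P)-\Phi(P_0)-\Phi_{ij}(P_0)p^{ij}$, where $\Phi_{ij}$
denotes the derivative of $\Phi$. Then
\[
0\le G\le C|p|^2\qquad\text{and}\qquad|\partial G|\le C|p|\,|\partial P| .
\]
Because $P$ is divergence free, \eqref{flat} can be written as
$Lp^{ij}=-\partial_k(p^{jl}\partial_lp^{ik})$. Therefore
\[
LG\le-c|\partial P|^2+\partial_k\bigl(\Phi_{ij}(P_0)\,p^{jl}\partial_lp^{ik}\bigr).
\]
Let $\eta$ be a cutoff function that equals $1$ on $Q_{r/2}$, vanishes near the
parabolic boundary of $Q_r$, and satisfies
$|\partial\eta|^2+|\partial_t\eta|\le Cr^{-2}$. Multiply by $\eta^2$ and integrate
by parts. The term $\int\eta^2G$ at $t=0$ is nonnegative and may be dropped. We
obtain
\[
\iint\eta^2|\partial P|^2\le
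C\iint\bigl(\eta|\partial_t\eta|\,|p|^2+\eta|\partial\eta|\,|p|\,|\partial P|\bigr).
\]
Young's inequality completes the proof.
\end{proof}

\begin{lemma}\label{decay}
There are $\theta\in(0,\frac14)$ and $\varepsilon>0$, depending only on $\Lambda$,
such that $e(r)\le\varepsilon$ implies $e(\theta r)\le\frac12e(r)$.
\end{lemma}

\begin{proof}
By parabolic scaling we may take $r=1$. Consider a solution $p$ on $Q_{1/2}$ of a
constant coefficient equation $\partial_tp=P_0^{kl}\partial_k\partial_lp$, with
$P_0\in\mathcal K$ and $\iint_{Q_{1/2}}|p|^2\le|Q_1|$. By interior estimates, its
excess on $Q_\theta$ is at most $C_0(\Lambda)\theta^2$ for $\theta<\frac14$. Fix
$\theta$ with $C_0\theta^2\le\frac14$.

Suppose that no $\varepsilon$ works. Then there are solutions $P_\alpha$ with
$0<e_\alpha(1)\to0$ and $e_\alpha(\theta)>\frac12e_\alpha(1)$. Let
$\overline P_\alpha$ be the average of $P_\alpha$ over $Q_1$, and set
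\[
p_\alpha=(P_\alpha-\overline P_\alpha)/\sqrt{e_\alpha(1)} .
\]
By Lemma~\ref{cacc}, $p_\alpha$ is bounded in $L^2_tH^1_x(Q_{1/2})$. By
\eqref{flat}, $\partial_tp_\alpha$ is bounded in $L^2_tH^{-1}_x(Q_{1/2})$. The
Aubin--Lions lemma gives a subsequence along which $p_\alpha\to p$ strongly and
$\partial p_\alpha\to\partial p$ weakly in $L^2(Q_{1/2})$. We may also assume that
$P_\alpha\to P_0\in\mathcal K$ strongly in $L^2$, with $P_0$ constant.

Passing to the limit in \eqref{flat}, we find that $\partial_ip^{ij}=0$ and
\[
\partial_tp^{ij}=P_0^{kl}\partial_k\partial_lp^{ij}
-P_0^{jl}\partial_l\partial_kp^{ik}=P_0^{kl}\partial_k\partial_lp^{ij}.
\]
By strong convergence, the excess of $p$ on $Q_\theta$ is at least $\frac12$. This
contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Fix $r>0$. By Lemma~\ref{large}, $e(\theta^{-n}r)\le\varepsilon$ for all large $n$.
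Applying Lemma~\ref{decay} $n$ times gives $e(r)\le2^{-n}\varepsilon$. Hence
$e(r)=0$ for every $r$.
\end{proof}

\subsection{Proofs of regularity and extension}

We first reduce Theorem~\ref{deriv} to the case $m=1$, by the method of Shi
\cite{Shi}.

\begin{lemma}\label{shi}
Let $N\ge1$. Suppose that $\Lambda^{-1}\le\lambda_3\le\lambda_1\le\Lambda$ and
$|\nabla P|\le N$ on $M\times[t_0-N^{-2},t_0]$. Then
$|\nabla^mP|\le C(\Lambda,m)N^m$ at time $t_0$.
\end{lemma}

\begin{proof}
The curvature tensor is linear in $P$, and the time derivative of the connection
has the form $P*\nabla P$. Differentiating \eqref{evP2} therefore gives
\[
L\nabla^mP=\sum_{\substack{i+j=m+2\\ i,j\ge1}}\nabla^iP*\nabla^jP
+\sum_{i+j+k=m}\nabla^iP*\nabla^jP*\nabla^kP .
\]
Put $f_m=N^{-2m}|\nabla^mP|^2$. Let $m\ge2$, and assume inductively that
$f_1,\dots,f_{m-1}$ are bounded for $t_0-2^{2-m}N^{-2}\le t\le t_0$. On this
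interval,
\[
N^{-2}Lf_{m-1}\le-cf_m+C,\qquad
N^{-2}Lf_m\le-cf_{m+1}+C(1+f_m^{3/2}).
\]
Consider $f=(a+f_{m-1})f_m$. The cross term in $N^{-2}Lf$ is at most
$Cf_m\sqrt{f_{m+1}}$. If the constant $a$ is large enough, this term is absorbed by
$-\frac c2f_m^2-caf_{m+1}$. We then have $N^{-2}Lf\le-cf^2+C$. By the maximum
principle, $f$ is bounded on the second half of the interval. This completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deriv}]
Suppose that the estimate fails for $m=1$. Then there is a sequence of solutions
$g_\alpha$ for which the maximum of $\sqrt t\,|\nabla P|$ tends to infinity. Let it
be attained at $(x_\alpha,t_\alpha)$, and put
$N_\alpha=|\nabla P|(x_\alpha,t_\alpha)$. Then $t_\alpha N_\alpha^2\to\infty$, and
hence $N_\alpha\to\infty$. On $[t_\alpha/2,t_\alpha]$ one has
$|\nabla P|\le\sqrt2N_\alpha$. So for large $\alpha$, Lemma~\ref{shi} gives
$|\nabla^mP|\le C_mN_\alpha^m$ on $[3t_\alpha/4,t_\alpha]$.

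For $-t_\alpha N_\alpha^2/4\le s\le0$, define
\[
h_\alpha(s)=N_\alpha^2\,g_\alpha(t_\alpha+N_\alpha^{-2}s),\qquad
\Pi_\alpha^{ij}(s)=N_\alpha^{-2}P^{ij}(t_\alpha+N_\alpha^{-2}s).
\]
Measured with $h_\alpha$, the tensor $\Pi_\alpha$ has eigenvalues in
$[\Lambda^{-1},\Lambda]$. All its covariant derivatives are uniformly bounded, and
$|\nabla\Pi_\alpha|(x_\alpha,0)=1$. It is divergence free, and by \eqref{evP2},
\[
\partial_s\Pi_\alpha^{ij}=\Pi_\alpha^{kl}\nabla_k\nabla_l\Pi_\alpha^{ij}
-\nabla_k\Pi_\alpha^{jl}\nabla_l\Pi_\alpha^{ik}+4N_\alpha^{-2}D\,h_\alpha^{ij}.
\]
The curvature of $h_\alpha$, the tensor $\partial_sh_\alpha$, and all their
covariant derivatives are $O(N_\alpha^{-2})$.

Pull everything back by the exponential map of $h_\alpha(0)$ at $x_\alpha$. This map
is a local diffeomorphism on a ball of radius $cN_\alpha$, so no injectivity radius
bound is needed. The pulled-back metrics converge smoothly on compact subsets of
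$\R^3\times(-\infty,0]$ to the static Euclidean metric. A subsequence of
$\Pi_\alpha$ converges smoothly to a $\mathcal K$-valued solution of \eqref{flat}
whose gradient has norm $1$ at the origin. This contradicts
Theorem~\ref{liouville}.

Hence $|\nabla P|\le C_1t^{-1/2}$, where we may take $C_1\ge1$. The higher estimates
follow from Lemma~\ref{shi} with $N=\sqrt2\,C_1t_0^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extend}]
By Theorem~\ref{curv}, $T$ is finite. If $D$ were bounded, then Parts~(1) and~(3)
of that theorem would confine the sectional curvatures to an interval
$[\Lambda^{-1},\Lambda]$. By Theorem~\ref{deriv}, all covariant derivatives of $P$,
and hence of $X$, would be bounded on $[T/2,T)$. As in \cite[\S14]{Ham82}, $g(t)$
would then converge smoothly to a metric $g(T)$. This metric would have positive
curvature, so Buckland's theorem \cite{Buck} would continue the flow from it. The
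two pieces would join smoothly, because \eqref{xcf} determines all time derivatives
at $t=T$ from $g(T)$. This contradicts maximality.
\end{proof}

\subsection{Convergence to round}

We begin with an estimate for a single metric. Petrunin \cite{Pet} proved that on
a complete manifold with sectional curvature at least $-1$, the integral of the
scalar curvature over a unit ball is bounded above by a constant depending only on
the dimension.

\begin{lemma}\label{geom}
Let $(M,g)$ have positive sectional curvature, volume $V$, and diameter $\ell$.
There is a universal constant $C$ such that
\[
S\le C\ell\qquad\text{and}\qquad V\ell^3\min_MD\le C .
\]
\end{lemma}

\begin{proof}
Both statements are scale invariant, so take $\ell=1$. The first is then Petrunin's
theorem.

For the second, choose points $p$ and $q$ at distance $1$. Let $\mathcal U$ be the
set of unit vectors $v$ at $p$ whose geodesics minimize up to length $\frac34$, and
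let
\[
E=\{\exp_p(rv):v\in\mathcal U,\ \tfrac14\le r\le\tfrac12\}.
\]
Write the volume form in polar coordinates as $j(r,v)\,dr\,dv$. Up to the cut locus,
$\sqrt j$ is a nonnegative concave function of $r$ that vanishes at $r=0$. For
$v\in\mathcal U$, this has two consequences. The values of $j$ on
$[\frac14,\frac12]$ differ by a factor of at most $4$, and those on $[\frac34,1]$
before the cut locus are at most $16$ times any of them. By the second fact and the
Bishop--Gromov inequality,
\[
\operatorname{vol}E\ge\tfrac1{16}\operatorname{vol}B(q,\tfrac14)\ge cV .
\]

Now apply the second variation formula on $[0,\frac34]$, with the piecewise linear
test function that equals $1$ on $[\frac14,\frac12]$. It gives
\[
\int_{1/4}^{1/2}\operatorname{Ric}(\partial_r,\partial_r)\,dr\le16
\qquad(v\in\mathcal U).
\]
By the first fact, the average of $\lambda_2+\lambda_3$ over $E$ is at most $C$. The
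average of $\lambda_1$ over $E$ is at most $S/\operatorname{vol}E\le C/V$. At some
point of $E$, both functions are at most three times their averages. There,
$D\le\frac14\lambda_1(\lambda_2+\lambda_3)^2\le C/V$.
\end{proof}

\begin{lemma}\label{rate}
If a maximal solution satisfies \eqref{ratio}, then there are constants $c$ and $C$
such that
\[
c(T-t)^{-1/2}\le\lambda_3\le\lambda_1\le C(T-t)^{-1/2},\qquad
V\ge c(T-t)^{3/4},\qquad\ell\le C(T-t)^{1/4}.
\]
\end{lemma}

\begin{proof}
By hypothesis, $D\le Cd$. By Lemma~\ref{integrals},
$0<I(0)\le I(t)\le C\sqrt d\,V$, so $V\ge cd^{-1/2}$. Lemma~\ref{geom} then gives
$\ell^3\le Cd^{-1/2}$, and Bishop's inequality gives $V\le Cd^{-1/2}$. Since
$\tr P\ge3D^{1/3}$, we obtain
\[
cd^{-1/6}\le3d^{1/3}V\le S\le C\ell\le Cd^{-1/6}.
\]

The function $d$ is nondecreasing, and it is unbounded by Theorem~\ref{extend}.
Hence $S\to0$ as $t\nearrow T$. By Lemma~\ref{integrals},
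\[
S'=-3\int_MD\dV\ge-CdV\ge-Cd^{1/2}\ge-CS^{-3}.
\]
Thus $S^4\le C(T-t)$, and so $d\ge c(T-t)^{-3/2}$. Combining this with Part~(2) of
Theorem~\ref{curv}, we have
\[
c(T-t)^{-3/2}\le D\le C(T-t)^{-3/2}.
\]
The bounds for $V$ and $\ell$ follow. Integrating $(\sqrt\mu)'\ge2d$ and using
$\mu(0)>0$ gives $\mu\ge c(T-t)^{-1}$. Part~(3) of Theorem~\ref{curv} now gives the
curvature bounds.
\end{proof}

The next lemma identifies the rescaled limits. Its proof uses Firey's entropy
\cite{Firey}; compare \cite{GN}.

\begin{lemma}\label{ancient}
Let $g(s)$, $-\infty<s<0$, be a solution consisting of integrable metrics. Suppose
that
\[
c|s|^{-1/2}\le\lambda_3\le\lambda_1\le C|s|^{-1/2}.
\]
Then $g(s)$ has constant curvature $(4|s|)^{-1/2}$.
\end{lemma}

\begin{proof}
By Myers' theorem, we may pass to the universal cover, which is compact and has
diameter $O(|s|^{1/4})$. By Lemma~\ref{embed}, the solution is induced by convex
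hypersurfaces $\Sigma_s$ moving by Gauss curvature flow. They are nested and their
diameters tend to zero, so they shrink to a point, which we take as the origin.

Regard $u$ and $K$ as functions of the normal $\nu\in S^3$. Then $\partial_su=-K$, and
$u\to0$ as $s\nearrow0$. Since $K$ is comparable to $|s|^{-3/4}$, it follows that $u$
is comparable to $|s|^{1/4}$. The enclosed volume is $\frac14\int_{S^3}u/K$. It
decreases at the rate $|S^3|$ and tends to zero, so $\av u/K=4|s|$.

Put $\widetilde\Sigma_s=(4|s|)^{-1/4}\Sigma_s$. Denote its support function and Gauss
curvature by $\widetilde u$ and $\widetilde K$, so that
$\av\widetilde u/\widetilde K=1$. The function
\[
\mathcal F(s)=\av_{S^3}\log\widetilde u
\]
is bounded. By the Cauchy--Schwarz inequality,
\[
4|s|\,\mathcal F'(s)=1-\av_{S^3}\widetilde K/\widetilde u\le0,
\]
with equality only if $\widetilde K=\widetilde u$.

Because $\mathcal F$ is bounded and monotone, $|s|\mathcal F'(s)\to0$ along some
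sequence $s\to-\infty$, and also along some sequence $s\nearrow0$. The hypersurfaces
$\widetilde\Sigma_s$ lie in a fixed ball. Their principal curvatures and support
functions lie between positive constants. By Theorem~\ref{deriv} and scaling, all
derivatives of their second fundamental forms are bounded. So along each of the two
sequences, a subsequence converges smoothly to a hypersurface with
$\av\widetilde K/\widetilde u=\av\widetilde u/\widetilde K=1$, that is, with
$\widetilde K=\widetilde u$.

By Theorem~\ref{BCD}, both limits are the unit sphere centered at the origin. Hence
$\mathcal F$ tends to $0$ at both ends, and so vanishes identically. Then
$\widetilde K=\widetilde u$ for every $s$, and Theorem~\ref{BCD} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{round}]
If the solution shrinks to a round point, then the ratio in \eqref{ratio} tends to
$1$, so it is bounded.

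Conversely, assume \eqref{ratio}. Given $t_\alpha\nearrow T$, put
$\rho_\alpha=T-t_\alpha$ and
\[
g_\alpha(s)=\rho_\alpha^{-1/2}g(T+\rho_\alpha s),\qquad-T/\rho_\alpha\le s<0 .
\]
These are again solutions of \eqref{xcf}. They satisfy the bounds of
Lemma~\ref{rate} with $|s|$ in place of $T-t$. By Theorem~\ref{deriv}, all covariant
derivatives of their curvatures and of $\partial_sg_\alpha$ are bounded on compact
subintervals of $(-\infty,0)$. Cheeger's lemma bounds their injectivity radii from
below. The argument of Hamilton's compactness theorem \cite{Ham95} uses only these
bounds. So a subsequence converges smoothly, after pullback by diffeomorphisms, to a
solution $g_\infty(s)$ on $M\times(-\infty,0)$ with the same curvature bounds.

The integral $I$ is scale invariant and nondecreasing along $g(t)$. Therefore
$I(g_\infty(s))=\lim_{t\nearrow T}I(g(t))$ for every $s$. By Lemma~\ref{integrals},
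each $g_\infty(s)$ is integrable. By Lemma~\ref{ancient}, $g_\infty(-1)$ has constant
curvature $\frac12$. Since $\widehat g(t_\alpha)=\frac12g_\alpha(-1)$, the theorem
follows.
\end{proof}

It remains to treat the self-similar solutions.

\begin{proof}[Proof of Corollary~\ref{breather}]
Let $g(t_2)=c\,\varphi^*g(t_1)$. The volume decreases strictly, so $c<1$. Continue the
solution past $t_2$ by
\[
t\longmapsto c\,\varphi^*g\bigl(t_1+c^{-2}(t-t_2)\bigr),
\]
and repeat this indefinitely. The pieces join smoothly, as in the proof of
Theorem~\ref{extend}. Their lengths form a convergent geometric series and their
curvatures tend to infinity, so together they form a maximal solution.

Every metric on this solution is homothetic to some $g(t)$ with $t_1\le t\le t_2$.
Hence \eqref{ratio} holds. By Theorem~\ref{round}, the ratio
$\max_M\lambda_1/\min_M\lambda_3$ tends to $1$ at the singular time. But this ratio
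repeats its values on $[t_1,t_2]$ in every piece, so it is identically $1$.

Finally, suppose that $X=\sigma g+\frac12\mathcal L_Wg$. Let $a(t)=\sqrt{1-4\sigma t}$,
and let $\varphi_t$ be the flow of $-W/a(t)^2$. Then $a(t)\varphi_t^*g$ solves
\eqref{xcf} for small $t\ge0$ and is a breather. So $g$ has constant curvature.
\end{proof}

\end{document}
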